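\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\X{\boldsymbol{X}}
\def\one{\mathbf{1}}
\def\lam{\lambda}
\def\gam{\gamma}
\def\eps{\epsilon}
\def\K{\mathcal{K}}

\begin{document}

\title{The exact detection boundary for block structure\\ and the cost of adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kou and Walther found the first-order detection boundary for a signal that consists of many blocks at random locations in Gaussian noise, when the number and the length of the blocks are powers of the sample size $n$. We derive the limit law of the likelihood ratio, and hence the exact asymptotic power of the best test. The only growth condition is that the blocks cover a vanishing fraction of the sequence. The answer is governed by one explicit number $J$ and by a constant of Pickands type. It shows that the sparse boundary has a second-order term which the usual reduction to aligned blocks does not capture. We then determine the exact cost of not knowing the number and the length of the blocks. There is no cost in the dense case or for a fixed number of blocks. In the polynomial sparse case the boundary moves from $J\asymp1$ to $J=j^*\log\log n$. We compute $j^*$, show that no test can improve on it, and construct a single test that attains all of these limits in almost linear time.
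\end{abstract}

\section{Introduction}

A weak signal in a long Gaussian sequence is easier to find if it comes in runs than if it is scattered, since the observations in a run can be averaged. \citet{KW} quantified this effect for a signal made up of $m$ blocks of length $L$ at random locations. For $m$ and $L$ that are powers of the sample size $n$ they derived the detection boundary, and they showed that it can be attained without knowing $m$ or $L$ by structured versions of the higher criticism and Berk-Jones statistics.

These are first-order results. They locate the critical mean up to a factor $1+o(1)$ in the sparse case and $n^{o(1)}$ in the dense case. They do not say how much power is available near the critical mean, and at this resolution ignorance of $m$ and $L$ appears to be free. This paper gives exact results on both points:

\begin{itemize}
\item[(i)] (Known $m$ and $L$) Theorem~\ref{thm:limit} gives the limit law of the likelihood ratio whenever $mL/n\to0$. This includes the boundary itself, the transition between the sparse and the dense case, and all non-polynomial growth rates.
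\item[(ii)] (Unknown $m$ and $L$) Theorems~\ref{thm:upper} and \ref{thm:lower} give the adaptive detection boundary with its exact constant. In the sparse case it lies strictly above the boundary for known $m$ and $L$.
\end{itemize}

\subsection{Review of known detection boundaries}

Let $L=n^\alpha$ and $m=n^{1-\alpha-\beta}$, and let $\mu$ be the mean on the blocks. In the dense case $\beta/(1-\alpha)<\frac12$ the boundary of \citet{KW} is $\mu=n^{\beta-1/2}$. In the sparse case it is $L\mu^2=2\rho^*\log n$, where
\[
\rho^*=\begin{cases}\beta-(1-\alpha)/2,& \frac12<\beta/(1-\alpha)<\frac34,\\
(\sqrt{1-\alpha}-\sqrt{1-\alpha-\beta})^2,&\beta/(1-\alpha)\ge\frac34.\end{cases}
\]

More is known for $L=1$. There the first-order boundary is due to \citet{I97} and \citet{DJ}, and the Gaussian and infinitely divisible limits on the boundary go back to \citet{I97}; see also \citet{IS} and \citet{CJJ}. \citet{DiJa} characterize these limits for general independent observations through two truncated moment sums, and our $J$ is modelled on these sums. Adaptation for $L=1$ is studied by \citet{I01}. The appearance of an iterated logarithm as a cost of adaptive testing goes back to \citet{Sp}.

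For a single block, \citet{ADH}, \citet{DS} and \citet{CW} give conditions for consistent detection by scan statistics, and \citet{JCL} treat a few very short blocks. Risk asymptotics beyond the first-order boundary for the different problem of a planted submatrix were obtained by \citet{GM}.

The new difficulty for $L>1$ is that overlapping candidate intervals are strongly dependent, so the likelihood ratio is not a product. We treat this dependence with a change of measure and a local sum of likelihood ratios, a device used for scan statistics by \citet{SY}. It leads to a relative of the constant of \citet{Pi}.

\subsection{Organization of the paper and notation}

Section~\ref{sec:model} states the limit theorem. Section~\ref{sec:test} constructs the adaptive test and Section~\ref{sec:opt} states its optimality. Sections~\ref{sec:comp} and \ref{sec:disc} compare the results with earlier ones and describe their limitations. The proofs are in Section~\ref{sec:proofs}.

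We write $\varphi$, $\Phi$ and $\bar\Phi$ for the standard normal density, distribution function and tail, and $\X(I)=\sum_{i\in I}X_i/\sqrt{|I|}$. The parameters $m,L,\mu$ depend on $n$, and limits are taken as $n\to\infty$. The indices $0$ and $1$ on $\P$ and $\E$ refer to the null hypothesis and the alternative.

\section{The multiple blocks model}\label{sec:model}

We observe
\begin{equation}\label{model}
X_i=\mu\one_S(i)+Z_i,\qquad i=1,\ldots,n,
\end{equation}
with i.i.d.\ standard normal $Z_i$. The set $S$ is the union of $m\ge1$ disjoint intervals of length $L$, drawn uniformly from all such families. We test $\mu=0$ against $\mu>0$, and we assume throughout that $mL/n\to0$. Put
\[
N=n/L,\qquad \lam=\mu\sqrt L .
\]
Let $\Lambda=d\P_1/d\P_0$. The smallest possible sum of the two error probabilities is $R=\E_0\min(1,\Lambda)$.

The difficulty of the problem will be measured by the number $J$ defined through
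\begin{gather}
V=\sum_{|t|<L}\bigl(e^{\mu^2(L-|t|)}-1\bigr),\qquad M=\frac{n(e^{\lam^2}-1)}{V},\qquad u=\frac\lam2+\frac1\lam\log\frac Mm,\nonumber\\
J=\frac{m^2}{M}\,(e^{\lam^2}-1)\,\Phi(u-2\lam)+m\,\bar\Phi(u-\lam).\label{J}
\end{gather}
One may think of $M$ as the effective number of independent locations. It equals $n$ if $L=1$. For long blocks it is about $N$ if $\lam\to0$, and about $N\lam^2/2$ if $\lam\to\infty$ and $\mu\to0$.

\subsection{The exact detection boundary}

The shape of the limit law depends on $\theta=\lim\log m/\log N$ through
\[
\gam=\gam(\theta)=\begin{cases}1/(1-\sqrt\theta),&0\le\theta<\frac14,\\ 2,&\frac14\le\theta\le1.\end{cases}
\]
In the polynomial calibration $\theta=1-\beta/(1-\alpha)$. For a two-sided standard Brownian motion $B$ and $0<\mu<\infty$ let
\[
D_{\gam,\mu}=\tanh(\mu^2/2)\sum_{t\in\mu^2\mathbb Z}e^{\sqrt2B(t)-\gam|t|},
\]
with the limiting cases $D_{\gam,0}=\frac12\int_{\mathbb R}e^{\sqrt2B(t)-\gam|t|}dt$ and $D_{\gam,\infty}=1$. Set $H(\gam,\mu)=\E D_{\gam,\mu}^{\gam-1}$. We will show that
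\begin{equation}\label{H}
1\le H\le e^{1/e},\qquad H(1,\mu)=H(2,\mu)=1,\qquad H(\gam,0)=\frac{2^{1-\gam}\gam}{\Gamma(\gam)}.
\end{equation}

\begin{theorem}\label{thm:limit}
Consider the model \eqref{model} with $mL/n\to0$.
\begin{itemize}
\item[(i)] If $m$ is fixed and $\lam-\sqrt{2\log N}\to x\in[-\infty,\infty]$, then $\Lambda\to\bar\Phi(x)^m$ in $\P_0$-probability. Hence $R\to\bar\Phi(x)^m$.
\item[(ii)] Let $m\to\infty$, $\log m/\log N\to\theta$, $\mu\to\mu_0\in[0,\infty]$ and $J\to j\in(0,\infty)$. Then under $\P_0$ the likelihood ratio converges in law to the variable $\Lambda_\infty$ determined by
\begin{equation}\label{mellin}
\E\Lambda_\infty^s=\exp\Bigl(-j\,H(\gam,\mu_0)\,\frac{\Gamma(3-\gam)}{\gam}\,\frac{s\,\Gamma(\gam-s)}{\Gamma(1-s)}\Bigr),\qquad 0<s<1.
\end{equation}
Hence $R\to\E\min(1,\Lambda_\infty)$.
\item[(iii)] If $m\to\infty$, then $R\to0$ if and only if $J\to\infty$, and $R\to1$ if and only if $J\to0$.
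\end{itemize}
\end{theorem}

The convergence of $\log m/\log N$ and of $\mu$ is no restriction, since it holds along subsequences. For $\theta\ge\frac14$ formula \eqref{mellin} says that $\log\Lambda_\infty\sim\mathcal N(-j/2,j)$, so $R\to2\bar\Phi(\sqrt j/2)$. For $\theta=0$ it says that $\Lambda_\infty=e^{-j}$. In between, $\log\Lambda_\infty$ is infinitely divisible and not Gaussian.

In the polynomial sparse case the theorem takes the following form.

\begin{corollary}\label{cor}
Let $L=\lfloor n^\alpha\rfloor$ and $m=\lfloor n^{1-\alpha-\beta}\rfloor$ with $0<\alpha<1$ and $\theta=1-\beta/(1-\alpha)\in(0,\frac12)$. Define $x_n$ by
\[
L\mu^2=2\rho^*\log n+\kappa\log\log n+x_n,\qquad
\kappa=\begin{cases}(1-\theta)/\sqrt\theta,&\theta<\frac14,\\ 1,&\theta\ge\frac14.\end{cases}
\]
Then $R\to0$ if and only if $x_n\to\infty$, and $R\to1$ if and only if $x_n\to-\infty$. If $|x_n|\le\log\log n$, then $\log J=\frac12\gam(\gam-1)x_n+O(1)$.
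\end{corollary}

\section{The structured average likelihood ratio}\label{sec:test}

We first replace $\Lambda$ by a statistic that is a product. Cut the sequence into $K=\lfloor n/C\rfloor$ consecutive \emph{cells} of length $C\ge2L$. For the \emph{windows} $I_t=(t,t+L]$ let
\begin{equation}\label{star}
W_t=e^{\lam\X(I_t)-\lam^2/2},\qquad Y_k=\frac mn\sum_{I_t\subset\text{ cell }k}W_t,\qquad
\Lambda^*=\prod_{k=1}^K\frac{1+Y_k}{1+p},
\end{equation}
where $p=\E_0Y_k=m(C-L+1)/n$. Here $m$ may be any positive real number. The statistic $\Lambda^*$ is the likelihood ratio of the model $\P^*$ in which each cell independently contains one uniformly placed block with probability $p/(1+p)$, and no block otherwise. In particular $\E_0\Lambda^*=1$.

Next we average over the unknown parameters, as \citet{CW} do for one block and \citet{Wa} does for $L=1$. To attain the exact constant the grid must be no larger than necessary. Let $\eta=1/\log\log n$, and let $\mathcal G_1$ consist of all triples $(L',\lam',i)$ such that
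\begin{itemize}
\item $L'=\lceil(1+\eta/\log n)^l\rceil\le n$ for some integer $l\ge0$,
\item $\lam'\in(0,2\sqrt{\log n}\,]$ is a multiple of $\eta$,
\item $i$ is an integer with $1\le i\le(\log\log n)^2$.
\end{itemize}
Define $\mathcal G_2$ in the same way, with $\lam'$ a multiple of $\eta\sqrt{\log n}$. Then
\begin{equation}\label{size}
\#\mathcal G_1\le(\log n)^{5/2+o(1)},\qquad\#\mathcal G_2\le(\log n)^{2+o(1)}.
\end{equation}
For a triple $g$ choose a real $m'>0$ such that \eqref{J}, evaluated at $(m',L',\lam')$, equals $i$. This is possible by continuity. Let $\Lambda_g^*$ be the statistic \eqref{star} for these parameters with $C=L'\lceil\log n\rceil$, where an empty product is $1$. The \emph{structured average likelihood ratio} is
\[
A_n=\frac1{2\,\#\mathcal G_1}\sum_{g\in\mathcal G_1}\Lambda_g^*+\frac1{2\,\#\mathcal G_2}\sum_{g\in\mathcal G_2}\Lambda_g^*.
\]

Fix a level $a\in(0,1)$. Put $z_a=\bar\Phi^{-1}(a)$ and $w(r)=\log\log(e^e/r)/\sqrt{\log(e/r)}$. The test $T_n$ rejects if at least one of the following holds:
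\begin{itemize}
\item[(T1)] $A_n>\log\log n$;
\item[(T2)] $\sum_{i=1}^nX_i/\sqrt n>z_a$;
\item[(T3)] $\X(I)>\sqrt{2\log(n/|I|)}+w(|I|/n)\log\log n$ for some interval $I$ whose length is one of the numbers $L'$ above.
\end{itemize}
Each length and each triple needs one pass through the data, so $T_n$ can be evaluated in $n(\log n)^{5/2+o(1)}$ operations once the constants are tabulated.

Under $\P_0$ the event (T1) has probability at most $1/\log\log n$ by Markov's inequality. Theorem~2.1 of \citet{DS} states that the supremum over $0\le s<t\le1$ of
\[
\Bigl(|B(t)-B(s)|/\sqrt{t-s}-\sqrt{2\log(1/(t-s))}\Bigr)\Big/w(t-s)
\]
is finite almost surely. So the null probability of (T3) also tends to $0$, and $T_n$ has asymptotic size $a$.

\section{Optimality of the structured average likelihood ratio}\label{sec:opt}

For $0<\theta<\frac12$ define
\[
\K=H(\gam,\mu_0)\frac{\Gamma(3-\gam)\Gamma(\gam-1)}{\gam},\qquad
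c^*=\begin{cases}2,&\theta<\frac14,\\ \frac52,&\theta\ge\frac14,\end{cases}\qquad j^*=\frac{c^*}{\K}.
\]
The proofs show that $\K J$ plays the role of the Kullback-Leibler information, and that $(\log n)^{c^*}$ is the number of essentially different alternatives. If $L$ is a positive power of $n$, then $\mu_0=0$ near the boundary and \eqref{H} gives
\begin{equation}\label{jstar}
j^*=\begin{cases}2^\gam(\gam-1)/\Gamma(3-\gam),&0<\theta<\frac14,\\ 5,&\frac14\le\theta<\frac12.\end{cases}
\end{equation}

\begin{theorem}\label{thm:upper}
Consider the model \eqref{model} with $mL/n\to0$ and $\log L/\log n\to\alpha\in[0,1)$.
\begin{itemize}
\item[(i)] (Few blocks) If $m$ is fixed and $\lam-\sqrt{2\log N}\to x\in\mathbb R$, then the power of $T_n$ tends to $1-(1-a)\bar\Phi(x)^m$.
\item[(ii)] (Dense case) If $m^2/N\to\infty$ and $J\to j\in(0,\infty)$, then the power tends to $\Phi(\sqrt j-z_a)$. If $\liminf m^2/N>0$ and $J\to\infty$, then it tends to $1$.
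\item[(iii)] (Sparse case) If $\log m/\log N\to\theta\in(0,\frac12)$, $\mu\to\mu_0$ and $J/\log\log n\to j\in(j^*,\infty)$, then the power tends to $1$.
\end{itemize}
The limits in (i) and (ii) are those of the most powerful level $a$ test for known $m,L,\mu$. The power of $T_n$ is nondecreasing in $\mu$.
\end{theorem}

The loss in (iii) cannot be avoided, even if both exponents are known to any fixed accuracy.

\begin{theorem}\label{thm:lower}
Let $0<\alpha<1$ and $0<\theta<\frac12$, let $U$ be a neighborhood of $(\alpha,\theta)$, and let $0<j<j^*$ with $j^*$ as in \eqref{jstar}. Let $\mathcal A_n$ be the set of all $(m,L,\mu)$ with
\[
\Bigl(\frac{\log L}{\log n},\frac{\log m}{\log N}\Bigr)\in U\qquad\text{and}\qquad J=j\log\log n.
\]
Then every sequence of tests $T$ with asymptotic level $a$ satisfies
\[
\limsup_{n\to\infty}\ \inf_{\mathcal A_n}\E_1T\le a.
\]
\end{theorem}

\section{Comparison with earlier results}\label{sec:comp}

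Corollary~\ref{cor} reduces the uncertainty about the critical value of $L\mu^2$ from $o(\log n)$ to $O(1)$, and Theorem~\ref{thm:limit} gives the risk inside this window. In the setting of the corollary, detection is impossible exactly on the boundary $L\mu^2=2\rho^*\log n$.

The lower bound of \citet{KW} uses blocks that are aligned with a grid of spacing $L$. That submodel is the problem with $L=1$ and sample size $N$, so it has $M=N$ instead of $M\sim N\lam^2/2$. The computation in the proof of Corollary~\ref{cor} shows that its critical value of $L\mu^2$ is too small by $(2/\gam)\log\log n+O(1)$. Thus the reduction to aligned blocks is not sharp beyond first order.

Theorem~\ref{thm:upper} covers every polynomial calibration with $\beta>0$, including the line $\beta/(1-\alpha)=\frac12$. In the notation of Corollary~\ref{cor} the adaptive boundary is
\[
x_n=\frac{2}{\gam(\gam-1)}\log\log\log n+O(1).
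\]

\section{Discussion}\label{sec:disc}

The results concern blocks of equal length at uniformly random locations. The impossibility statements apply a fortiori to worst-case locations, but we do not prove the upper bounds in that form. Theorem~\ref{thm:limit} needs no growth condition beyond $mL/n\to0$. The exact cost of adaptation is obtained in the polynomial range with $\alpha>0$. For $\alpha=0$ we have only the upper bound, and we do not treat adaptation when $m\to\infty$ with $\theta=0$, or when $m^2/N\to0$ with $\theta=\frac12$. We also do not decide whether the structured higher criticism or Berk-Jones statistic attains the refined boundary.

\section{Proofs}\label{sec:proofs}

\subsection{Some basic results}

It is enough to prove each limit statement along a further subsequence of an arbitrary subsequence. So we may assume that $\mu$, $\lam$, $u/\lam$ and $\log m/\log N$ have limits in the extended real line.

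For $b>0$ we have
\begin{equation}\label{bayes}
\E_0\min(b,\Lambda)=\inf_T\,(b\,\E_0T+1-\E_1T).
\end{equation}
The infimum is attained by $\one(\Lambda>b)$, which is an \emph{increasing} test, meaning that it is nondecreasing in each $X_i$. This holds for every prior on nonnegative mean vectors. The power of an increasing test does not drop when the mean vector is raised. In particular $R$ is nonincreasing in $\mu$.

Label the blocks in random order. Then
\begin{equation}\label{place}
\text{given the other blocks, each block is uniform on at least $n-2mL$ positions.}
\end{equation}
Call a cell \emph{good} if it contains a block at distance at least $L$ from both of its ends. By \eqref{place}, a given block is near the end of a cell, lies outside the cells, or shares a cell with another block with probability $O(L/C+mC/n)$. Hence
\begin{equation}\label{good}
\text{there are $m(1-o_p(1))$ good cells if $L/C+mC/n\to0$.}
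\end{equation}

Convexity of the exponential gives $L\lam^2\le V\le L(e^{\lam^2}-1)$, so $M\ge N$. Summing the geometric series in $V$ gives
\begin{equation}\label{M}
M\sim n\tanh(\mu^2/2)\le N\lam^2/2\qquad\text{if }\lam\to\infty.
\end{equation}
Put $f_0(z)=M\varphi(z)$ and $f_1(z)=m\varphi(z-\lam)$. Then $f_1/f_0=e^{\lam(z-u)}$ and
\begin{equation}\label{Jt}
\tilde J:=\int\min(f_1,f_1^2/f_0)\,dz=\frac{m^2}{M}e^{\lam^2}\Phi(u-2\lam)+m\bar\Phi(u-\lam).
\end{equation}
Thus $(1-e^{-\lam^2})\tilde J\le J\le\tilde J\le m^2e^{\lam^2}/N$. Multiplying $m$ by $c\ge1$ multiplies $\tilde J$ by a factor between $c$ and $c^2$. As a function of $\mu$, the number $J$ is continuous, with limits $0$ and $m$ at $\mu=0$ and $\mu=\infty$.

Let $\pi$ be the law with density $\min(f_1,f_1^2/f_0)/\tilde J$. Its mode $z_0$ is the point of $[\lam,2\lam]$ nearest to $u$. The ratio of this density to $\varphi(z-z_0)$ decreases away from $z_0$. Hence
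\begin{equation}\label{subg}
\text{under $\pi$, $|z-z_0|$ is stochastically smaller than $|Z_1|$.}
\end{equation}

\begin{lemma}\label{lem:reg}
\begin{itemize}
\item[(i)] If $\lam=O(1)$, then $J\sim m^2V/n\asymp m^2\lam^2/N$.
\item[(ii)] Let $\lam\to\infty$, $J=o(m)$, $\log J=o(\log N)$ and $\log m/\log N\to\theta$. Then $\lam^2=O(\log N)$, $m^2/N=o(J)$ and $\min(2,u/\lam)\to\gam(\theta)$. If $\theta>\frac14$, then $\liminf u/\lam>2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=\log(M/m)=\lam u-\lam^2/2$. In (i) we have $A\to\infty$. So $u-2\lam\to\infty$ and $\bar\Phi(u-\lam)\le e^{-A^2/(3\lam^2)}=o(\lam^2e^{-A})$, which gives the claim.

In (ii), $J=o(m)$ forces $u>\lam$ eventually. Hence $\lam^2<2\log M$, and \eqref{M} gives $\lam^2=O(\log N)$ and $\log M\sim\log N$. The first term of $J$ is at least $(m^2/N)e^{\lam^2/3}$ for large $n$, so $m^2/N=o(J)$.

Let $u/\lam\to\gam_0\in[1,\infty]$. If $\gam_0\le2$, then Mills' ratio gives $\log J=\log m-(\gam_0-1)^2\lam^2/2+o(\lam^2)$. Together with $A\sim(\gam_0-\frac12)\lam^2$ this yields $\theta=(1-1/\gam_0)^2\le\frac14$. If $\gam_0>2$, then $\log J=\log m-A+\lam^2+o(1)$ and $\lam^2\le2A/3$, which yields $\theta\ge\frac14$.
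\end{proof}

The next four lemmas assume that
\begin{equation}\label{A}
\lam\to\infty,\qquad\mu\to\mu_0\in[0,\infty],\qquad\min(2,u/\lam)\to\gam\in[1,2],
\end{equation}
and that $m$ is a real number bounded away from $0$.

Consider data indexed by $\mathbb Z$ with a single block at $I_0$, and let
\[
\zeta=\X(I_0),\qquad \xi=\frac mn\sum_{|t|<L}W_t.
\]
Unless stated otherwise the block has mean $\mu$, so that $\zeta\sim\mathcal N(\lam,1)$. Regression on $\zeta$ gives $\log(W_t/W_0)=G_t-\mu^2|t|\zeta/\lam$. Here $G$ is a centered Gaussian process which is independent of $\zeta$, and its law does not depend on the mean of the block. Therefore
\begin{equation}\label{xi}
\xi=e^{\lam(\zeta-u)}D(\zeta),\qquad\text{where }D(z)=\frac Mn\sum_{|t|<L}e^{G_t-\mu^2|t|z/\lam}.
\end{equation}

\begin{lemma}\label{lem:D}
\begin{itemize}
\item[(i)] If $0<q<c$, then $\sup_{z\ge c\lam}\E D(z)^q=O(1)$.
\item[(ii)] If $z/\lam\to c\in(0,\infty)$, then $D(z)$ converges in law to $D_{c,\mu_0}$.
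\end{itemize}
\end{lemma}

\begin{proof}
We may realize $G$ with pure noise, so that $\zeta\sim\mathcal N(0,1)$. Then $U_t=\log(W_t/W_0)$ is, on either side of $t=0$, a random walk with $\mathcal N(0,2\mu^2)$ steps. The two sides are independent for $|t|\le L/2$.

For $0<b<c$ let $G^*=\max_t(G_t-b\mu^2|t|)$. On the event $\{\zeta\le0\}$, which has probability $\frac12$ and is independent of $G$, we have $G_t\le U_t$ for all $t$. The maximal inequality for the martingales $\exp(bU_{\pm t}-b^2\mu^2t)$ therefore gives $\P(G^*>y)\le4e^{-by}$. For $z\ge c\lam$ we obtain from \eqref{M}
\[
D(z)\le e^{G^*}(M/n)\coth\bigl((c-b)\mu^2/2\bigr)=O(e^{G^*}).
\]
Taking $b>q$ proves (i).

In (ii), the same bound shows that the terms with $\mu^2|t|>A$ contribute $O(e^{G^*-\eps A})$ for some $\eps>0$. The other terms have $|t|\le AL/\lam^2\le L/2$, and $G_t=U_t+O_p(A/\lam)$ uniformly in these $t$. In this range $(U_t)$ has the law of $(\sqrt2B(\mu^2t))$. Now use \eqref{M} and the continuity of $B$, and let $A\to\infty$.
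\end{proof}

Call $\psi:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is nondecreasing, Lipschitz and differentiable at $0$, with $\psi(0)=0$, and if it satisfies the following growth condition. For $\gam=1$ it is bounded. For $\gam>1$ it is $O(y^b)$ as $y\to\infty$, for some $0<b<\gam-1$. Define
\[
\langle\psi\rangle=\begin{cases}\psi(\infty),&\gam=1,\\
(\gam-1)(2-\gam)H(\gam,\mu_0)\int_0^\infty\psi(y)y^{-\gam}\,dy,&1<\gam<2,\\ \psi'(0),&\gam=2.\end{cases}
\]

\begin{lemma}\label{lem:key}
Let $\psi$ be admissible.
\begin{itemize}
\item[(i)] $m\,\E\psi(\xi)/J\to\langle\psi\rangle$.
\item[(ii)] Suppose instead that the block has mean $\lam_1/\sqrt L$, and that $m_1\varphi(z-\lam_1)/f_1(z)\to1$ in $\pi$-probability for some numbers $m_1$. Then $\liminf m_1\E\psi(\xi)/J\ge\langle\psi\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $x=\lam(\zeta-u)$ and $\chi=\psi(e^xD(\zeta))/\min(1,e^x)$. Let $\E_\pi$ refer to $\zeta\sim\pi$, independent of $G$. By \eqref{xi}, $m\E\psi(\xi)=\tilde J\,\E_\pi\chi$. Under $\pi$ the variable $x$ has density
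\begin{equation}\label{dens}
\frac{f_1(u)}{\lam\tilde J}\,\min(1,e^x)\exp\Bigl(-\bigl(\tfrac u\lam-1\bigr)x-\frac{x^2}{2\lam^2}\Bigr).
\end{equation}
If $\gam=1$, this shows that $x\to\infty$ in probability and that $f_1(u)/\lam=o(J)$. If $\gam=2$, it shows that $x\to-\infty$ in probability. If $1<\gam<2$, the density converges to $(\gam-1)(2-\gam)\min(1,e^x)e^{-(\gam-1)x}$ and has uniformly exponential tails. In all cases $\zeta/\lam\to\gam$ by \eqref{subg}.

By Lemma~\ref{lem:D}(ii), $\chi$ converges in law in these three cases to $\psi(\infty)$, to $\psi'(0)D_{2,\mu_0}$, and to $\psi(e^xD_{\gam,\mu_0})/\min(1,e^x)$ with $x$ independent of $D_{\gam,\mu_0}$. Each limit has mean $\langle\psi\rangle$. For the second this follows from $\E D_{2,\mu_0}=1$, and for the third from the substitution $y=e^xD_{\gam,\mu_0}$. Fatou's lemma gives (ii) and the lower bound in (i).

For the upper bound first let $\gam>1$. Choose $1<q<c<\gam$ with $qb<\gam-1$. We have $\chi=O((1+D(\zeta))e^{bx_+})$ and $\pi(x>y)\le e^{-(u/\lam-1)y}$ for $y>0$. By Lemma~\ref{lem:D}(i), $\chi\one(\zeta\ge c\lam)$ is bounded in $L^q$, hence uniformly integrable. On $\{\zeta<c\lam\}$ we use $\psi(y)=O(y)$. With $\rho=1-|t|/L$,
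\[
\E[W_t;\zeta<c\lam]=e^{\lam^2\rho}\,\Phi(\lam(c-1-\rho))\le\exp\Bigl(\lam^2\bigl[\rho-\tfrac12(1+\rho-c)_+^2\bigr]\Bigr).
\]
The exponent increases in $\rho\in[0,1]$ because $c>1$. So
\[
m\E[\xi;\zeta<c\lam]\le\frac{2m^2}{N}\exp\Bigl(\lam^2\bigl[1-\tfrac12(2-c)^2\bigr]\Bigr).
\]
This is $o(J)$, since $J\ge(m^2/N)\exp(\lam^2[1-\frac12(2-\gam)^2-o(1)])$ by \eqref{J} and \eqref{M}.

Now let $\gam=1$. On $\{x\ge0\}$ we have $\chi\le\psi(\infty)$. On $\{x<0,\ \zeta\ge3\lam/4\}$ we use $\psi(y)=O(\sqrt y)$ and Lemma~\ref{lem:D}(i). The contribution of this event to $m\E\psi(\xi)$ is then
\[
O(f_1(u)/\lam)\int_{-\infty}^0e^{x/2-(u/\lam-1)x}dx=o(J).
\]
The event $\{\zeta<3\lam/4\}$ contributes $O(m\bar\Phi(\lam/4))=o(J)$.
\end{proof}

From now on $Y$ denotes $Y_1$. The next two lemmas assume in addition that the cell length satisfies
\begin{equation}\label{C}
(1+J)L/C\to0,\qquad m^2C/n\to0.
\end{equation}
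Then $Kp\sim m$ and $Kp^2\le mp\to0$.

\begin{lemma}\label{lem:cell}
If $\psi$ is admissible, then $K\,\E_0[Y\psi(Y)]=(\langle\psi\rangle+o(1))J+o(1)$.
\end{lemma}

\begin{proof}
Since $W_t$ is a likelihood ratio, $\E_0[Y\psi(Y)]=\frac mn\sum_t\E_{(t)}\psi(Y)$, where $\E_{(t)}$ refers to a single block at $I_t$. Let $\xi$ be centered at this block, and let $Y'$ be the contribution to $Y$ of the windows disjoint from $I_t$. Then $Y\le\xi+Y'$ and $\E_{(t)}Y'\le p$. Also $Y\ge\xi$ for all but $2L$ values of $t$. As $\psi$ is nondecreasing and Lipschitz,
\[
p\,(1-O(L/C))\,\E\psi(\xi)\le\E_0[Y\psi(Y)]\le p\,\E\psi(\xi)+O(p^2).
\]
Now apply Lemma~\ref{lem:key}(i).
\end{proof}

For $0<s<1$ the function $\psi_s(y)=s-((1+y)^s-1)/y$ is admissible, and $\E_0(1+Y)^s=1+sp-\E_0[Y\psi_s(Y)]$. Two integrations by parts and the beta integral give
\begin{equation}\label{psis}
\langle\psi_s\rangle=H(\gam,\mu_0)\frac{\Gamma(3-\gam)}{\gam}\frac{s\,\Gamma(\gam-s)}{\Gamma(1-s)}
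\end{equation}
for $1<\gam<2$. The formula also holds for $\gam=1$ and $\gam=2$, where both sides equal $s$ and $s(1-s)/2$ respectively. By Lemma~\ref{lem:cell},
\begin{equation}\label{mstar}
\log\E_0(\Lambda^*)^s=-K\,\E_0[Y\psi_s(Y)]+O(Kp^2)=-(\langle\psi_s\rangle+o(1))J+o(1).
\end{equation}

Let $\P^\circ$ be the \emph{Poisson model}. In it each window in $(0,n]$ independently carries a Poisson$(m/n)$ number of blocks, and the means of overlapping blocks add up.

\begin{lemma}\label{lem:red}
The total variation distance between $\P^\circ$ and $\P^*$ tends to $0$. Suppose further that $m\to\infty$ is an integer, and let $\E^*_\pm$ refer to $\P^*$ with $m\pm m^{2/3}$ in place of $m$. Then, uniformly over increasing tests $T$,
\begin{equation}\label{sand}
\E_-^*T-o(1)\le\E_1T\le\E_+^*T+o(1).
\end{equation}
\end{lemma}

\begin{proof}
With probability $1-O(mC/n)$ no block of the Poisson model lies beyond the last cell. The blocks inside the cells can be coupled with those of $\P^*$ with failure probability $O(Kp^2)$. The remaining blocks straddle the right end of a cell, and they are independent of the others. Adding an independent signal to two distributions does not increase their distance. So it suffices to show that the straddling blocks alone are undetectable.

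The straddling windows form $K$ groups with disjoint supports. Each group consists of fewer than $L$ windows, which overlap pairwise. Define $Y_k'$ and $p_k'\le mL/n$ from group $k$ as in \eqref{star}. Up to an error $O(Kp^2)$ in total variation, the straddling blocks have likelihood ratio $\prod_k(1+Y_k')/(1+p_k')$. The change of measure in Lemma~\ref{lem:cell} gives
\[
\E_0\sqrt{\frac{1+Y_k'}{1+p_k'}}\ge1-\E_0[Y_k'\psi_{1/2}(Y_k')]\ge1-\frac{mL}{n}\,\E\psi_{1/2}(\xi).
\]
By Lemma~\ref{lem:key}(i) the Hellinger affinity of the product is $1-O(JL/C)\to1$. This proves the first claim.

Since $m^2/N\to0$, a sample of $m$ independent uniform windows is disjoint with probability tending to $1$. Given this event it has the distribution of the blocks in \eqref{model}. The Poisson model with parameter $m+m^{2/3}$ has at least $m$ blocks, and the one with parameter $m-m^{2/3}$ has at most $m$ blocks, with probability tending to $1$. Given their number, these blocks are independent and uniform. This yields couplings in which the mean vectors are ordered with probability tending to $1$. Changing $m$ by a factor $1+o(1)$ preserves \eqref{A} and \eqref{C}, so \eqref{sand} follows from the first claim.
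\end{proof}

\subsection{Proofs for Section~\ref{sec:model}}

\begin{proof}[Proof of \eqref{H}]
The case $\gam=1$ is trivial, so let $1<\gam\le2$. We have
\[
\E D_{\gam,\mu}=\tanh(\mu^2/2)\coth((\gam-1)\mu^2/2)\le1/(\gam-1).
\]
Jensen's inequality gives $H\le(\gam-1)^{1-\gam}\le e^{1/e}$. Next, $D_{\gam,\mu}$ is an average of the variables $e^{\sqrt2B(t)-(\gam-1)|t|}$ with the probability weights $\tanh(\mu^2/2)e^{-|t|}$. Each of these variables has $(\gam-1)$th moment $1$, so $H\ge1$ by concavity. The same argument applies to $\mu=0$, with integrals in place of sums. For $\gam=2$ the two bounds coincide.

By \citet{Du}, $\int_0^\infty e^{\sqrt2B(t)-\gam t}dt$ is distributed as the reciprocal of a Gamma$(\gam,1)$ variable. Hence
\[
H(\gam,0)=\frac{2^{1-\gam}}{\Gamma(\gam)^2}\int_0^\infty\!\!\int_0^\infty(x+y)^{\gam-1}e^{-x-y}\,dx\,dy=\frac{2^{1-\gam}\gam}{\Gamma(\gam)}.\qedhere
\]
\end{proof}

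\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We begin with (ii) in the case $\lam\to\infty$. By Lemma~\ref{lem:reg}(ii), condition \eqref{A} holds with $\gam=\gam(\theta)$, and $m^2/N\to0$. So there is a cell length satisfying \eqref{C}. Replacing $m$ by $m\pm m^{2/3}$ changes $J$ by a factor $1+o(1)$. By \eqref{psis} and \eqref{mstar}, the $s$th moments of the two corresponding statistics $\Lambda_\pm^*$ converge to \eqref{mellin}.

Likelihood ratios have mean $1$. They are therefore tight, and their $s$th powers are uniformly integrable. The moments of all orders $s\in(0,1)$ determine a law on $[0,\infty)$. Hence $\Lambda_+^*$ and $\Lambda_-^*$ both converge in law to $\Lambda_\infty$. From \eqref{bayes} and \eqref{sand},
\[
\E_0\min(b,\Lambda_+^*)-o(1)\le\E_0\min(b,\Lambda)\le\E_0\min(b,\Lambda_-^*)+o(1)
\]
for every $b>0$. These expectations also determine a law, so $\Lambda$ converges to $\Lambda_\infty$.

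Next consider (ii) with $\lam=O(1)$. By Lemma~\ref{lem:reg}(i), $m^2V/n\to j$ and $m^2\lam^2/N\asymp1$. So $\theta\ge\frac12$, and we must show that $\log\Lambda$ is asymptotically $\mathcal N(-j/2,j)$. Choose $C$ such that $L/C$, $mC/n$ and $(C/L)^3/N$ tend to $0$. The variables $\delta_k=(Y_k-p)/(1+p)$ are i.i.d.\ and centered under $\P_0$. Since $\mathrm{Cov}_0(W_s,W_t)=e^{\mu^2(L-|s-t|)_+}-1$ and $\E_0(W_t-1)^4=O(\lam^4)$,
\[
K\E_0\delta_1^2\sim m^2V/n\to j,\qquad K\E_0\delta_1^4=O(Kp^4\lam^4)=O((C/L)^3/N)\to0.
\]
By Lyapunov's theorem and a Taylor expansion, $\log\Lambda^*=\sum_k\log(1+\delta_k)$ is asymptotically $\mathcal N(-j/2,j)$. Also $\E_0(\Lambda^*)^2\to e^j$. We show that $\E_0(\Lambda-\Lambda^*)^2\to0$.

Given $S$ the cells are independent. We have $\E_1[Y_k\mid S]\ge p$ for every cell, and $\E_1[Y_k\mid S]\ge p+mV/n$ for a good cell. By \eqref{good} and Fatou's lemma,
\[
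\liminf\E_0\Lambda\Lambda^*=\liminf\E_1\Lambda^*\ge e^j.
\]
Further, $\E_0\Lambda^2=\E\exp(\mu^2|S\cap S'|)$ with an independent copy $S'$ of $S$. Fix $S'$ and let $f(t)=e^{\mu^2|I_t\cap S'|}-1$. Applying \eqref{place} to one block of $S$ at a time gives
\[
\E\bigl[e^{\mu^2|S\cap S'|}\mid S'\bigr]\le\Bigl(1+\frac{\sum_tf(t)}{n-2mL}\Bigr)^m.
\]
Let $\nu\le m$ be the number of blocks of $S'$ within distance $L$ of another block of $S'$. A window meets at most two blocks, and at most $L\nu$ windows meet two. So
\[
\sum_tf(t)\le mV+O(L\nu\lam^4)=mV(1+O(\nu/m)).
\]
By \eqref{place}, $\E\nu=O(m^2/N)=o(m)$. Bounded convergence yields $\limsup\E_0\Lambda^2\le e^j$. The three moment estimates together give $\E_0(\Lambda-\Lambda^*)^2\to0$, which completes (ii).

For (iii) we use $R\le\E_0\sqrt\Lambda\le\sqrt{R(2-R)}$. By \eqref{H} and \eqref{psis}, $\langle\psi_{1/2}\rangle$ is bounded away from $0$ and $\infty$, uniformly in $\gam$ and $\mu_0$. So if $J\to j\in(0,\infty)$, then the limit points of $R$ lie in $(0,1)$. They are uniformly close to $1$ for small $j$ and uniformly close to $0$ for large $j$. If $J\to\infty$, lower $\mu$ until $J$ equals a large constant. If $J\to0$, raise $\mu$ until $J$ equals a small constant. Monotonicity of $R$ in $\mu$ then proves (iii).

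In (i) we may assume by monotonicity that $x$ is finite. Use a fixed $y>0$ in place of $m$, and choose $C$ with $L/C\to0$ and $C/n\to0$. By \eqref{M}, $u-\lam\to-x$. The first term of $J$ is at most $y/\lam$, so $\gam=1$ and $J\to y\Phi(x)$. By \eqref{mstar} and Lemma~\ref{lem:red}, the likelihood ratio of the Poisson model tends to $e^{-y\Phi(x)}$ in probability.

This likelihood ratio equals $e^{-y_n}\sum_{i\ge0}y_n^i\Lambda_i/i!$. Here $y_n=y(n-L+1)/n\to y$, and $\Lambda_i$ is the likelihood ratio for $i$ independent uniform blocks. Let $(\Lambda_{i,\infty})_{i\ge0}$ be a subsequential limit in law of $(\Lambda_i)_{i\ge0}$. Since $\E_0\Lambda_i=1$, the tails of the series are uniformly small in mean. Hence almost surely
\[
\sum_{i\ge0}y^i\Lambda_{i,\infty}/i!=e^{y\bar\Phi(x)}\qquad\text{for all rational }y>0.
\]
Comparing coefficients gives $\Lambda_{i,\infty}=\bar\Phi(x)^i$. Finally $\E_0|\Lambda-\Lambda_m|=O(m^2/N)\to0$.
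\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{thm:limit}(iii) and monotonicity it suffices to prove the expansion of $\log J$. Let $\ell=\log N$ and $\lam_0^2=2\rho^*\log n$. By \eqref{M},
\[
A=\log(M/m)=(1-\theta)\ell+\log\ell+O(1).
\]
If $\theta\ge\frac14$, then $\lam_0^2=(1-2\theta)\ell+O(1)$. Moreover $u-2\lam$ tends to $\infty$ for $\theta>\frac14$ and to $0$ for $\theta=\frac14$. Hence $J\asymp m^2e^{\lam^2}/M$, and $\log J=\lam^2-\lam_0^2-\log\ell+O(1)$.

If $\theta<\frac14$, then $\lam_0^2=2(1-\sqrt\theta)^2\ell+O(1)$ and $u/\lam\to\gam$. Mills' ratio gives
\[
\log J=\theta\ell-\frac{(A-\lam^2/2)^2}{2\lam^2}-\frac12\log\ell+O(1).
\]
At $A=(1-\theta)\ell$ and $\lam^2=2(1-\sqrt\theta)^2\ell$ the middle fraction equals $\theta\ell$. Its partial derivatives there are $\gam-1$ in $A$ and $-\gam(\gam-1)/2$ in $\lam^2$, and its second derivatives are $O(1/\ell)$. So
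\[
\log J=\tfrac12\gam(\gam-1)(\lam^2-\lam_0^2)-(\gam-\tfrac12)\log\ell+O(1).
\]
It remains to note that $(2\gam-1)/(\gam(\gam-1))=(1-\theta)/\sqrt\theta$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:opt}}

For $\gam>1$ the functions $\psi_+(y)=\log(1+y)$ and $\psi_-(y)=1-\log(1+y)/y$ are admissible. They satisfy $y(\psi_+(y)-\psi_-(y))=(1+y)\log(1+y)-y$. As in \eqref{psis} we find
\begin{equation}\label{KL}
\langle\psi_+\rangle-\langle\psi_-\rangle=\K.
\end{equation}
Also $(1+y)\log^2(1+y)=O(y\min(y,y^b))$ for every $b\in(0,1)$. So under \eqref{A} and \eqref{C}, Lemma~\ref{lem:cell} gives
\begin{equation}\label{var}
K\,\E_0[(1+Y)\log^2(1+Y)]=O(1+J).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The test $T_n$ is increasing, so its power is monotone in $\mu$. Let $L'$ be the largest grid length with $L'\le L$. Then $L'/L=1-O(\eta/\log n)$.

(i) Each block contains an interval of length $L'$. On these $m$ intervals the standardized sums have mean $\lam-o(1)$, and the threshold in (T3) is $\sqrt{2\log N}+o(1)$. Given $S$, these sums and the statistic in (T2) are jointly normal with correlations tending to $0$, and the latter has mean $m\lam/\sqrt N\to0$. Hence $T_n$ accepts with probability at most $(1-a)\bar\Phi(x)^m+o(1)$. By Theorem~\ref{thm:limit}(i), every test $T$ of asymptotic level $a$ has $\E_0[\Lambda(1-T)]\ge(1-a)\bar\Phi(x)^m-o(1)$.

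(ii) The statistic in (T2) is $\mathcal N(m\lam/\sqrt N,1)$. In the first case Lemma~\ref{lem:reg} forces $\lam\to0$ and $m^2\lam^2/N\to j$. So (T2) alone has limiting power $\Phi(\sqrt j-z_a)$, which is optimal by Theorem~\ref{thm:limit}(ii). In the second case $m^2\lam^2/N\to\infty$, since otherwise $\lam$ and $J$ would be bounded along a subsequence by Lemma~\ref{lem:reg}(i).

(iii) From $J\le m^2e^{\lam^2}/N$ and Lemma~\ref{lem:reg}(ii) we get $\lam^2\asymp\log n$ and \eqref{A}. Also $\lam^2<2\log M<4\log n$ for large $n$. Use the grid $\mathcal G_1$ if $\theta\ge\frac14$ and $\mathcal G_2$ otherwise. Let $g=(L',\lam',\lceil J\rceil)$, where $\lam'$ is the grid point nearest to $\lam$, and mark the quantities belonging to $g$ with a prime. Then $\mu'\sim\mu$, so $M'\sim M$ by \eqref{M}.

We first compare $g$ with the true parameters. Define $m''$ by $m''\varphi(z_0-\lam')=f_1(z_0)$, and let $f_1''(z)=m''\varphi(z-\lam')$. Then $f_1''/f_1=e^{(\lam'-\lam)(z-z_0)}$, so
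\[
\Bigl|\log\frac{\min(f_1'',(f_1'')^2/f_0')}{\min(f_1,f_1^2/f_0)}\Bigr|\le2|\lam'-\lam|\,|z-z_0|+o(1).
\]
We claim that $\E_\pi\exp(2|\lam'-\lam|\,|z-z_0|)\to1$. For $\mathcal G_1$ this follows from $\lam'-\lam\to0$ and \eqref{subg}. For $\mathcal G_2$ it follows from $\lam'-\lam=o(\lam)$, $z_0=u$ and the exponential tails in \eqref{dens}. Thus the ratio in the display tends to $1$ in $L^1(\pi)$.

Consequently $\tilde J$ at $(m'',L',\lam')$ is asymptotic to $J$. This gives $m'\sim m''$, and it shows that $\pi'-\pi\to0$ in total variation. Since $\log(m''/m)=o(\log n)$, the primed parameters satisfy \eqref{A} and \eqref{C} with the same $\gam$ and $\mu_0$. Put $\lam_1=\mu\sqrt{L'}$. Then $\lam(\lam-\lam_1)\to0$, and therefore
\begin{equation}\label{ratio}
m\varphi(z-\lam_1)/f_1'(z)\to1\qquad\text{in $\pi'$-probability.}
\end{equation}

Now condition on $S$. By \eqref{good} the number $m_0$ of good cells is $m(1-o_p(1))$. In each good cell keep one block that makes it good, shorten this block to length $L'$, and delete all other signal. This can only decrease $\Lambda_g^*$. Thus $\log\Lambda_g^*$ is stochastically at least
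\[
\sum_{k=1}^{m_0}\log(1+\xi_k')+\Bigl(\sum_{k=m_0+1}^{K'}\log(1+Y_k')-K'p'\Bigr).
\]
Here the $Y_k'$ are i.i.d.\ with their null distribution, and the $\xi_k'$ are i.i.d.\ copies of $\xi'$ for a block with mean $\lam_1/\sqrt{L'}$.

The term in parentheses has mean at least $-K'\E_0[Y'\psi_-(Y')]-mp'$, and $mp'\to0$. Its variance is $O(J)$ by \eqref{var}. Since $J\to\infty$, Lemma~\ref{lem:cell} shows that this term is at least $-(\langle\psi_-\rangle+o_p(1))J$.

In the first sum replace $\psi_+$ by $\min(\psi_+,A)$ for a constant $A$. The variance of the sum is then at most $A$ times its mean. By \eqref{ratio}, Lemma~\ref{lem:key}(ii) and Chebyshev's inequality, the sum is at least $(\langle\min(\psi_+,A)\rangle-o_p(1))J$. Letting $A\to\infty$ and using \eqref{KL} we obtain
\[
\log\Lambda_g^*\ge(\K j-o_p(1))\log\log n.
\]
By \eqref{size}, $A_n\ge(\log n)^{\K j-c^*-o_p(1)}$. Since $\K j>c^*$, the event (T1) has probability tending to $1$.
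\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $\theta\ne\frac14$, because a neighborhood of $(\alpha,\frac14)$ contains points with $\theta>\frac14$ and the same $j^*$. Fix a small $\eps>0$ and put
\[
\Delta_1=(\log\log n)^2/\log n,\qquad\Delta_2=\sqrt{\log n}\,\log\log n.
\]
Take the lengths $L=\lceil n^\alpha e^{l\Delta_1}\rceil$ for the integers $l$ with $0\le l\Delta_1\le\eps\log n$. For each length take $m=\lceil N^\theta\rceil$ if $\theta<\frac14$. If $\theta>\frac14$, take all $m=\lceil N^\theta e^{i\Delta_2}\rceil$ with $0\le i\Delta_2\le\eps\log n$. For each pair choose $\mu$ with $J=j\log\log n$. For small $\eps$ this defines a family $\mathcal H\subset\mathcal A_n$ of size $(\log n)^{c^*-o(1)}$.

Use the common cell length $C=\lceil n^{\alpha+2\eps}\rceil$. For small $\eps$, conditions \eqref{A} and \eqref{C} hold with $\mu_0=0$ and $\gam=\gam(\theta)$ along every sequence of elements of $\mathcal H$. The estimates below are therefore uniform over $\mathcal H$.

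From now on replace $m$ by $m+m^{2/3}$, which leaves $J\sim j\log\log n$. Let $\Lambda_h^*$, $h\in\mathcal H$, be the statistics \eqref{star}. It is enough to prove that their average tends to $1$ in $L^1(\P_0)$. Indeed, the likelihood ratio test against the uniform mixture of the original alternatives is increasing. By \eqref{sand} its power then exceeds its size by $o(1)$ at most. So this mixture merges with $\P_0$, which implies the theorem.

Under $\P_h^*$ the cells are i.i.d. Since $p/(1+p)\le\log(1+p)$, the mean of $\log\Lambda_h^*$ is at most
\[
K\,\E_0[(1+Y)\log(1+Y)-Y]=(\K+o(1))J
\]
by Lemma~\ref{lem:cell} and \eqref{KL}. Its variance is $O(J)$ by \eqref{var}. Fix $c$ with $\K j<c<c^*$. Then
\begin{equation}\label{diag}
\P_h^*\bigl(\Lambda_h^*>(\log n)^c\bigr)\to0.
\end{equation}

Next we truncate the windows. Let $v=\infty$ if $\theta>\frac14$, and $v=u+(\log\log n)/\lam$ if $\theta<\frac14$. Define $\tilde\Lambda_h\le\Lambda_h^*$ by using $\tilde W_t=W_t\one(\X(I_t)\le v)$ in place of $W_t$ in \eqref{star}, with the same $p$. Then $\E_0\tilde\Lambda_h\ge1-m\bar\Phi(v-\lam)\to1$, because for $\theta<\frac14$
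\[
m\bar\Phi(v-\lam)\le Je^{-(u-\lam)(v-u)}=J(\log n)^{1-\gam+o(1)}.
\]
Let $b=\lam$ if $\theta>\frac14$ and $b=v/2$ if $\theta<\frac14$. We claim that
\begin{equation}\label{env}
m\tilde W_t\le(\log n)^{O(1)}\sqrt N\,e^{b\X(I_t)-b^2}.
\end{equation}
For $\theta>\frac14$ this follows from $m^2e^{\lam^2}\sim JM$ and \eqref{M}. For $\theta<\frac14$ we have $b\le\lam$ because $\gam<2$. Hence
\[
m\tilde W_t\le me^{\lam v-\lam^2/2}e^{b(\X(I_t)-v)}=M(\log n)\,e^{-v^2/4}e^{b\X(I_t)-b^2}.
\]
Now \eqref{env} follows from \eqref{M} and from $M\varphi(v)\le M\varphi(u)=m\varphi(u-\lam)=O(\lam J)$.

Let $h\ne h'$, and put $\rho=\sqrt{\min(L,L')/\max(L,L')}$. The standardized sums over a window of $h$ and a window of $h'$ have correlation at most $\rho$. Disjoint windows are independent, and each cell contains at most $C(L+L')$ overlapping pairs. Hence $\E_0\tilde\Lambda_h\tilde\Lambda_{h'}\le e^\omega$, where by \eqref{env}
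\begin{align*}
\omega&=\frac{L+L'}{n}\max_{s,t}\E_0\bigl[m\tilde W_s\,m'\tilde W_t'\bigr]\\
&\le(\log n)^{O(1)}\rho^{-1}\exp\Bigl(-\tfrac12(b-b')^2-(1-\rho)bb'\Bigr).
\end{align*}
We have $bb'\ge c_0\log n$, with $c_0>0$ independent of the small number $\eps$. Also
\[
\log(1/\rho)\le(1-\rho)(1+\log(1/\rho))\le(1-\rho)(1+\eps\log n).
\]
So for $\eps<c_0/4$ and large $n$,
\[
\omega\le(\log n)^{O(1)}\exp\Bigl(-\tfrac12(b-b')^2-\tfrac12c_0(1-\rho)\log n\Bigr).
\]
If $L\ne L'$, then $1-\rho\ge\Delta_1/3$. If $L=L'$, then $\theta>\frac14$ and $b^2=\log(N/m^2)+O(\log\log n)$, so that $|b-b'|\ge\frac12\log\log n$. In both cases the exponent is at most a negative constant times $(\log\log n)^2$. Thus $\omega\to0$ uniformly.

Finally let $\hat\Lambda$ be the average over $\mathcal H$ of $\tilde\Lambda_h\one(\Lambda_h^*\le(\log n)^c)$. By \eqref{diag}, $\E_0\hat\Lambda\to1$. Moreover
\[
\E_0\hat\Lambda^2\le\frac{(\log n)^c}{\#\mathcal H}+1+o(1)=1+o(1).
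\]
So $\hat\Lambda\to1$ in $L^2(\P_0)$. The average of the $\Lambda_h^*$ is at least $\hat\Lambda$ and has mean $1$. It therefore tends to $1$ in $L^1(\P_0)$.
\end{proof}

\end{document}
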